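# Einstein Causality and the Bose–Fermi Alternative as Consequences of General Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generally covariant quantum field theories on four-dimensional globally hyperbolic spacetimes which obey a causal dynamical law and have a positive energy vacuum on Minkowski spacetime. No commutation relations are imposed. We require only that the vacuum be stable under weak gravitational fields: either the vacuum persistence amplitude stays away from zero in the adiabatic limit, or there is a mass gap and the scattering operator is Hölder continuous at the flat metric. It will be shown that commutation relations are then forced. The theory has a local, Haag dual net of observables, all its charges have finite statistics, and its fields are ordinary Bose and Fermi fields multiplied by constant operators of the kind known from Klein transformations and parastatistics. These constant factors cannot be avoided. For Wightman fields, the Bose–Fermi grading is the one given by the spin. The conclusions carry over to curved spacetimes.

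## 1 Introduction

The connection between spin and statistics is usually proved by elimination. One grants that fields either commute or anticommute at spacelike separation, and shows that the spin excludes one of the two options. The theorems of Burgoyne and of Lüders and Zumino [SW] follow this pattern, and so does Araki's treatment of Klein transformations [Ar]. The analysis of Doplicher, Haag and Roberts [DHR, DR] goes deeper, since it deduces the Bose–Fermi alternative for localizable charges. Its input is Einstein causality, the commutativity of spacelike separated observables. On Minkowski spacetime alone some such input is indispensable: covariance and positivity of the energy are compatible with fields obeying no commutation relations whatever.

Another line of thought goes back to Feynman [Fy], and examines the response of the vacuum to an external field. Wald [Wa] and Parker and Wang [PW] showed that free fields with the wrong statistics cannot propagate through a region of curvature. Goodison and Toms [GT] used the same test to rule out deformed commutation relations. These arguments concern linear fields, and they choose among commutation relations from a given list.

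Verch [V] made this idea model-independent by introducing the local form of general covariance. His theorem transfers the spin-statistics connection from Minkowski spacetime to all globally hyperbolic spacetimes. The Bose–Fermi alternative on Minkowski spacetime is one of its hypotheses. Later work has kept this division of labour. In [BFV], Einstein causality is a separate axiom. The rigidity theorems of Fewster and Verch [Fe, FV2] show that it spreads to other spacetimes once it holds for one pair of regions. To our knowledge, it has not been derived from covariance and dynamics.

In the present article we give such a derivation. We keep general covariance, the causal dynamical law and the Minkowski vacuum, and we drop all commutation relations. In their place we assume that a weak, localized gravitational field does not destroy the vacuum. For massive theories it suffices that the scattering operator be Hölder continuous at the flat metric, which is less than the smoothness that goes with a stress-energy tensor in [St]. Roughly speaking, the result is that every field of the theory has the form
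$$\Phi(x)=\sum_i\phi_i(x)\otimes b_i ,$$
where the $\phi_i$ are Bose and Fermi fields and the $b_i$ do not depend on $x$ (see Thm. 5.1). If $\Phi$ is a Wightman field, the $\phi_i$ are bosonic for integer spin and fermionic for half-integer spin.

Green's parafields [Gr, DrHR] satisfy our assumptions, so the factors $b_i$ cannot be removed. Some hypothesis on the representation is also to be expected. At the purely algebraic level, the free product of two theories is again generally covariant with a causal dynamical law, and there is no relation between its two factors. We do not know whether our stability hypothesis already follows from the von Neumann algebraic form of covariance.

The method is as follows. A suitable metric perturbation translates one region and leaves a second region fixed. Hence algebraic relations between the two regions do not depend on their distance. At infinite distance, the fields commute in the vacuum sector. This is not enough, since the limit state could be singular. The main step is to show that the limit is reached in norm. To this end we average the scattering operators over symmetries commuting with the translation. In the massless case the gain comes from the non-amenability of the $2+1$-dimensional Lorentz group. Norm convergence yields exact commutativity, and it also excludes infinite statistics.

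Several ingredients are borrowed. The decomposition of a perturbation into small pieces comes from causal perturbation theory [BDF]. Local implementation of isometries by metric perturbations appears in [St], where locality is assumed. Averaging of local implementers is familiar from Goldstone's theorem [KRS], and the spectral gap is obtained by Powers' argument [Po]. The comparison of charge and anticharge in Sec. 5 is modelled on [DHR]. A precedent for deriving independence of regions from covariance is the theorem of [MTW] on local conformal nets on the circle.

The paper is arranged as follows. Sec. 2 lists the assumptions on the theory. Sec. 3 introduces gravitational scattering and the stability condition. Sec. 4 establishes norm convergence. The main theorem is stated and proved in Sec. 5, and Sec. 6 gives examples. Appendix A proves the geometric Lemma 3.1, and Appendix B states the results which we quote.

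## 2 Generally Covariant Nets

We use the geometric notions of [V, Secs. 2, 3]. Thus $\mathcal G$ is the class of four-dimensional, oriented and time-oriented globally hyperbolic spacetimes $\mathbf M$ with spin structure, and ${\rm orc}(M)$ is the set of open, relatively compact subsets. We write $O_1\lhd O_2$ if $O_1$ lies in the interior of the domain of dependence of $O_2$. A *local isomorphism* $\Theta$ is an isomorphism between simply connected, globally hyperbolic sub-spacetimes, including their spin structures. It covers an isometry $\vartheta$.

On Minkowski spacetime $(\mathbb R^4,\eta)$ we write $x=(t,\mathbf x)$ and denote the standard basis by $e_0,\dots,e_3$. The covering of the proper orthochronous Poincaré group is $\widetilde{\mathcal P}$. We put
$$O_r=\{|t|+|\mathbf x|<r\},\qquad O_r^y=O_r+ye_3 .$$
For double cones, $O_1\perp O_2$ means that the closures are spacelike separated. Such a pair is separated by a wedge [TW]. After a Poincaré transformation it is therefore contained in a *standard pair* $O_r,\,O_r^d$ with $d>2r$.

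The assumptions are the following.

*(a) Causal dynamical law.* For each $\mathbf M\in\mathcal G$ there is an isotonous net of von Neumann algebras $\mathcal F_{\mathbf M}(O)$, $O\in{\rm orc}(M)$. If $O_1\lhd O_2$, then $\mathcal F_{\mathbf M}(O_1)\subset\mathcal F_{\mathbf M}(O_2)$.

*(b) Local covariance.* Each local isomorphism $\Theta$ induces isomorphisms $\alpha_\Theta:\mathcal F_{\mathbf M_1}(O)\to\mathcal F_{\mathbf M_2}(\vartheta O)$ for all $O$ relatively compact in its domain. They are compatible with inclusion of regions and with restriction and composition of local isomorphisms.

*(c) Vacuum.* The Minkowski net, written $\mathcal F(O)$, acts on a separable Hilbert space $\mathcal H\ne\mathbb C$. The automorphisms $\alpha_p$, $p\in\widetilde{\mathcal P}$, are implemented by a continuous unitary representation $U$ obeying the spectrum condition. Up to a phase there is exactly one translation invariant unit vector $\Omega$, and it is cyclic for each $\mathcal F(O)$.

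**Definition 2.1.** A family $\{\mathcal F_{\mathbf M}\}_{\mathbf M\in\mathcal G}$ with the properties (a)–(c) is called a *generally covariant net*.

We write $\mathfrak F_{\mathbf M}$ for the union of the local algebras, $\mathfrak F$ for this union on Minkowski spacetime, and $\omega$ for the vacuum state. The projection onto $\Omega$ is $P_\Omega$. For real $y$ we abbreviate $U(ye_3)$ and $\alpha_{ye_3}$ by $U(y)$ and $\alpha_y$.

*Comments and Remarks.*

(i) These are the assumptions of [V], in the functorial form of its Appendix C, with the Bose–Fermi alternative deleted. We need not assume that the net is generated by fields. If it is, cyclicity in (c) follows from the Reeh–Schlieder theorem, whose proof does not use locality.

(ii) $\mathfrak F$ is irreducible. For $T\in\mathfrak F'$ and $F\in\mathfrak F$ one has $\langle T^*\Omega,U(a)F\Omega\rangle=\langle F^*\Omega,U(-a)T\Omega\rangle$. The spectrum condition makes both sides constant in $a$. Hence $T\Omega=\omega(T)\Omega$, and $T$ is a scalar.

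(iii) By Lorentz covariance, the generator of $U(y)$ has absolutely continuous spectrum on $\Omega^\perp$ [Ma]. Hence
$$U(y)\to P_\Omega\quad\text{weakly as }y\to\infty. \tag{2.1}$$

## 3 Gravitational Scattering

A *perturbation* is a smooth, compactly supported symmetric tensor $h$ on $\mathbb R^4$ such that $\eta+\lambda h$ is globally hyperbolic for $0\le\lambda\le1$. Every $h$ with small $\sup|h|$ qualifies. We carry orthonormal frames along this segment of metrics by $\dot e=-\frac12(\eta+\lambda h)^{-1}he$. This gives a spacetime $\mathbf M_h\in\mathcal G$ whose spin structure depends on $h$ pointwise.

On the set $\mathbb R^4\setminus J^\mp({\rm supp}\,h)$, the identity is a local isomorphism from Minkowski spacetime to $\mathbf M_h$. This set contains Cauchy surfaces, so (a) and (b) give isomorphisms $\tau_h^\pm:\mathfrak F\to\mathfrak F_{\mathbf M_h}$. The *relative Cauchy evolution* [BFV, FV1] is
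$$\beta_h=(\tau_h^-)^{-1}\tau_h^+ .$$
It has the following properties.

- **(R1)** $\beta_h$ acts trivially on $\mathcal F(O)$ if $\overline O$ is spacelike to ${\rm supp}\,h$.
- **(R2)** $\alpha_p\beta_h\alpha_p^{-1}=\beta_{p_*h}$. Moreover $\beta_{h'}=\beta_h$ if $\eta+h'=\psi^*(\eta+h)$ for a compactly supported diffeomorphism $\psi$.
- **(R3)** Let $\Sigma$ be a smooth spacelike Cauchy surface for the perturbations $b$, $h+b$, $b+k$ and $h+b+k$. If ${\rm supp}\,h$ lies before $\Sigma$ and ${\rm supp}\,k$ lies after it, then
$$\beta_{h+b+k}=\beta_{h+b}\,\beta_b^{-1}\,\beta_{b+k}.$$

Properties (R1) and (R2) are immediate from (b). For (R3), identify the algebras of the four spacetimes by means of a common neighbourhood of $\Sigma$. Then $\tau^+$ does not depend on the presence of $h$, and $\tau^-$ does not depend on the presence of $k$. This gives the formula. In particular, $\beta_h$ and $\beta_k$ commute if $h$ and $k$ are supported in double cones $O_1\perp O_2$, since such supports can be ordered either way.

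Next we describe the perturbations which move a region. Let $\xi$ be one of the Killing fields $\partial_3$ and $x^1\partial_2-x^2\partial_1$, with flow $g_s\in\widetilde{\mathcal P}$. For a small, compactly supported one-form $w$, define $h[w]$ by
$$\eta+h[w]=\eta_{ab}(dx^a+\xi^aw)(dx^b+\xi^bw),$$
and put $\beta[w]=\beta_{h[w]}$. We call $w$ an *$(r,\epsilon)$-wall with displacement $s$* if

- it is supported in $|t|\le\epsilon$, and
- on $|\mathbf x|\le r+10\epsilon$ it equals $d\sigma(t)$, where $\sigma(-\epsilon)=0$ and $\sigma(\epsilon)=s$.

**Lemma 3.1.** *(i) Let $\delta>0$, and let $h$ be supported in a Euclidean ball of radius $R$, with $\sup|h|$ below a universal constant. Then $\beta_h$ is a product of at most $C(1+R/\delta)^4$ automorphisms $\beta_{\varphi h}^{\pm1}$. The cutoffs $\varphi$ have supports of diameter at most $\delta$, and their derivatives are bounded in terms of $\delta$.*

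*For the next two statements fix $n,r,\epsilon$ and a compact set. Let $w,w'$ be $(r,\epsilon)$-walls with displacement $s$, supported in this set and sufficiently small in $C^{n+2}$.*

*(ii) $\beta[w]=\alpha_{g_s}$ on $\mathcal F(O_r)$. For every perturbation $k$ supported in $O_r$, one has $\beta[w]\beta_k\beta[w]^{-1}=\alpha_{g_s}\beta_k\alpha_{g_s}^{-1}$.*

*(iii) For $\xi=\partial_3$, the automorphism $\beta[w]^{-1}\beta[w']$ is a product of automorphisms $\beta_k^{\pm1}$. Each $k$ is supported in a double cone $O\perp O_r$ and satisfies $\|k\|_{C^n}\le C(\|w\|_{C^{n+2}}+\|w'\|_{C^{n+2}})$.*

*The conclusions remain true if all regions are dilated by a factor $R$ and all perturbations $h$ are replaced by $h(\cdot/R)$.*

The proof is given in Appendix A.

We call $h$ *stable* if $\beta_h$ is implemented by a unitary $S(h)$ with $\omega(S(h))>0$. By irreducibility, $S(h)$ is unique, so $\alpha_p(S(h))=S(p_*h)$. The number $\omega(S(h))$ is the vacuum persistence amplitude. We shall assume one of the following two conditions.

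**(S1)** *Adiabatic stability.* There are $n\in\mathbb N$ and $\epsilon_0,c>0$ with the following property. If $R\ge1$, if $h$ is supported in a Euclidean ball of radius $R$, and if
$$\max_{|\mu|\le n}R^{|\mu|}\sup|\partial^\mu h|\le\epsilon_0, \tag{3.1}$$
then $h$ is stable and $\omega(S(h))\ge c$.

**(S2)** *Mass gap and Hölder continuity.* The energy on $\Omega^\perp$ is bounded below by a positive number. There are $n\in\mathbb N$ and $\epsilon_0,C,\theta>0$ such that every $h$ supported in the unit ball with $\|h\|_{C^n}\le\epsilon_0$ is stable, and
$$\|S(h)\Omega-\Omega\|\le C\|h\|_{C^n}^{\theta}.$$

*Comments and Remarks.*

(iv) Condition (S1) involves neither a mass gap nor continuity in $h$. Condition (S2) tests perturbations at a single scale only.

(v) Under (S2), the statement of (S1) holds with $c=\frac12$ once the right side of (3.1) is replaced by $\epsilon_1R^{-N}$. Here $N=\max(1,4/\theta)$ and $\epsilon_1$ is small. Indeed, by Lemma 3.1(i), $\beta_h$ is implemented by a product of $O(R^4)$ unitaries, each of which moves $\Omega$ by $O(\|h\|_{C^n}^\theta)$. In case (S1) we set $N=0$. In either case we call a perturbation *admissible* if it obeys the relevant bound for some $R\ge1$.

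## 4 Moving One Region While Another Stays Fixed

In this section $O$ denotes a double cone, and (S1) or (S2) is assumed. Let $\mathcal A(O)$ be the von Neumann algebra generated by the $S(h)$ with $h$ stable and supported in $O$. Put
$$\mathcal A=\bigvee_O\mathcal A(O),\qquad \mathcal A(O')=\bigvee_{O_1\perp O}\mathcal A(O_1),\qquad \mathcal B(O)=\mathcal A(O')'.$$
These nets are Poincaré covariant, and $\mathcal F(O)\subset\mathcal B(O)$ by (R1). We write $S[w]=S(h[w])$. Note that two unitaries with $S_1^*S_2\in\mathcal A(O')$ have the same adjoint action on $\mathcal B(O)$.

Two families of walls will be used. Both have the form $s\,\chi(\mathbf x)\,d\tau(t)$, where $\tau$ rises from $0$ to $1$.

*Thin walls.* Given $r<r'$, choose $\epsilon$ with $r+12\epsilon<r'$. Let $\chi=1$ for $|\mathbf x|\le r+10\epsilon$, with support in $|\mathbf x|<r+11\epsilon$. Let $\tau$ rise within $[\epsilon/2,\epsilon]$. The resulting $(r,\epsilon)$-wall $w_s$ is admissible for small $|s|$, and $S[w_s]\in\mathcal A(O_{r'})$.

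*Large walls.* Let $\chi=1$ for $|\mathbf x|\le3$, with support in $|\mathbf x|<4$. Let $\tau$ rise within $|t|\le1/40$. For $R\ge1$ put
$$w_s^R=s\,\chi(\mathbf x/R)\,d\tau(t/R),\qquad S_s^R=S[w_s^R]\in\mathcal A(O_{5R}).$$
This is a $(2R,R/10)$-wall. Its perturbation is the dilate of that of $w^1_{s/R}$ for translations, and of $w_s^1$ for rotations. So there is $s_0>0$ such that it is admissible, and obeys Lemma 3.1(ii), for $|s|\le s_0R^{1-N}$ in the first case and for $|s|\le s_0R^{-N}$ in the second. For translations, after decreasing $s_0$, Lemma 3.1(iii) also gives
$$(S_s^R)^*\,\alpha_{te_0}(S_s^{\lambda R})\in\mathcal A(O_{2R}')\qquad(1\le\lambda\le2,\ |t|\le R/40). \tag{4.1}$$

A thin translation wall can be compared with a large one of fixed size $R_0$. One passes through the wall which has the time profile of the first and the spatial cutoff of the second, and applies Lemma 3.1(iii) twice. Iterating (4.1), we find
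$$S[w_s]^*\,\alpha_{te_0}(S_s^R)\in\mathcal A(O_r')\qquad(R\ge R_0,\ |t|\le R/40,\ |s|\le s_1R^{-N}). \tag{4.2}$$
Here $R_0$ and $s_1$ depend on the thin wall. The argument applies to any time profile within $[-\epsilon,\epsilon]$.

**Lemma 4.1.** $\mathcal A(O)\subset\mathcal B(O)$.

*Proof.* Let $h,k$ be stable and supported in $O_r$, and let $k_y$ be the translate of $k$ by $ye_3$, with $y>2r$. Since $\beta_h$ and $\beta_{k_y}$ commute, we have $S(h)S(k_y)=z(y)S(k_y)S(h)$ for a phase $z(y)$.

Take a thin wall around $O_r^y$ which is supported in a double cone $\perp O_r$. By Lemma 3.1(ii), its scattering operator conjugates $S(k_y)$ into $S(k_{y+s})$ up to a phase. It also commutes with $S(h)$ up to a phase. Hence $z$ is locally constant, and therefore constant.

By (2.1), the vacuum expectation values of both products tend to $\omega(S(h))\,\omega(S(k))>0$ as $y\to\infty$. So $z=1$. Every pair $O_1\perp O_2$ reduces to a standard pair, and the lemma follows. $\square$

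Our estimates rest on the following observation.

**Lemma 4.2.** *Let $S$ be unitary with $\omega(S)\ge c$. Let $\nu$ be a compactly supported probability measure on $\widetilde{\mathcal P}$ with $\|\int U\,d\nu-P_\Omega\|\le\delta$. If $\alpha_p(S)Y\alpha_p(S)^*=Y_1$ for all $p\in{\rm supp}\,\nu$, then*
$$|\omega(Y_1)-\omega(Y)|\le2\delta\|Y\|/c .$$

*Proof.* Put $X=\omega(S)^{-1}\int\alpha_p(S)\,d\nu(p)$. Both $X\Omega$ and $X^*\Omega$ lie within $\delta/c$ of $\Omega$. Since $XY=Y_1X$, we have $\langle X^*\Omega,Y\Omega\rangle=\langle\Omega,Y_1X\Omega\rangle$. $\square$

We apply this with convolution powers of two measures.

In case (S2), let $\nu$ be uniform on the time translations $|t|\le1$. The mass gap gives $\|\int U\,d\nu-P_\Omega\|\le q<1$. Taking the power $\lfloor R/40\rfloor$, we obtain time translations with $|t|\le R/40$ and $\delta\le Ce^{-\kappa R}$ for some $\kappa>0$.

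In case (S1) we use boosts in the $(x^1,x^2)$-plane. They fix the $e_3$-axis. On $\Omega^\perp$, the transverse velocity $(p^1,p^2)/p^0$ takes values in the closed unit disc, on which these boosts act. Choose 16 unit vectors $n_j$ and pairwise disjoint neighbourhoods $D_j^\pm$ of $\pm n_j$, with spectral projections $E_j^\pm$. A large boost $\Lambda_j$ in the direction $n_j$ maps the complement of $D_j^-$ into $D_j^+$. On $\Omega^\perp$ we therefore have
$$U(\Lambda_j)=E_j^+U(\Lambda_j)(1-E_j^-)+U(\Lambda_j)E_j^- .$$
The first terms have orthogonal ranges, and the second terms have orthogonal supports. Each of the two sums over $j$ thus has norm at most $4$, and
$$\Big\|\tfrac1{16}\sum_jU(\Lambda_j)-P_\Omega\Big\|\le\tfrac12 . \tag{4.3}$$

So far we know how walls act on $\mathcal F$. We need to know how they act on the larger algebras $\mathcal B(O)$.

**Lemma 4.3.** *(i) $U(p)\in\mathcal A$ for all $p\in\widetilde{\mathcal P}$.*

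*(ii) For a thin translation wall and small $|s|$, the operator $S[w_s]$ implements $\alpha_s$ on $\mathcal B(O_r)$.*

*(iii) In case (S1), the translation wall $S_s^R$ implements $\alpha_s$ on $\mathcal B(O_{2R})$ for $|s|\le s_0R$.*

*Proof.* The set $\{p:U(p)\in\mathcal A\}$ is a normal subgroup of $\widetilde{\mathcal P}$. For (i) it is therefore enough to treat small rotations about $e_3$.

Assume (S1). Fix $s$, and let $X$ be a weak limit point of $S_s^R$ as $R\to\infty$. Then $XF=\alpha_{g_s}(F)X$ for all $F\in\mathfrak F$. By irreducibility, $X=\omega(X)U(g_s)$, and $\omega(X)\ge c$. This proves (i). Passing to the limit in (4.2) gives $S[w_s]^*U(s)\in\mathcal A(O_r')$, which is (ii). Iterating (4.1) and passing to the limit gives (iii).

Assume (S2). Let $B\in\mathcal B(O_r)$ and $B_s=S[w_s]BS[w_s]^*$. By Lemma 4.1, $B_s\in\mathcal B(O_{r'})$. Let $w'_u$ be an $(r',\epsilon)$-wall of product form, with displacement $u$ and with profile rising within $[-\epsilon,-\epsilon/2]$. By (R3), $\beta[w_u']\beta[w_s]=\beta[w_u'+w_s]$. The sum is an $(r,\epsilon)$-wall with displacement $s+u$. Lemma 3.1(iii) therefore gives $S[w_u']B_sS[w_u']^*=B_{s+u}$ for small $s$ and $u$.

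By (4.2), we may replace $S[w'_u]$ in this identity by $\alpha_{te_0}(S_u^R)$, provided $|t|\le R/40$ and $|u|\le s_1R^{-N}$. For $F_1,F_2\in\mathfrak F$ put
$$m(s)=\omega\big(\alpha_s(F_1)\,B_s\,\alpha_s(F_2)\big).$$
For large $R$, Lemmas 3.1(ii) and 4.2 yield $|m(s+u)-m(s)|\le Ce^{-\kappa R}$. Divide an interval into $O(R^N)$ such steps and let $R\to\infty$. This shows that $m$ is constant. By cyclicity, $B_s=\alpha_s(B)$, which is (ii).

Finally let $B\in\mathcal A'$. It commutes with all scattering operators. The same estimate, applied to rotation walls, shows that $\omega(\alpha_{g_s}(F_1)B\alpha_{g_s}(F_2))$ is constant in $s$. So $B$ commutes with $U(g_s)$, and (i) follows. $\square$

Fix a standard pair, and put $\mathcal M_y=\mathcal B(O_r)\vee\mathcal B(O_r^y)$ for $y\ge d$. Take thin walls around the second region, supported in double cones $\perp O_r$, and compose their scattering operators. This gives an isomorphism
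$$\gamma_y:\mathcal M_d\to\mathcal M_y$$
which is the identity on $\mathcal B(O_r)$ and the translation $\alpha_{y-d}$ on $\mathcal B(O_r^d)$. It is implemented by a unitary in $\mathcal A$.

**Proposition 4.4.** *The states $\omega_y=\omega\circ\gamma_y$ converge in norm as $y\to\infty$. Their limit $\omega_\infty$ is thus a normal state on $\mathcal M_d$.*

*Proof.* Let $y$ be large, $R=y/10$, and $S=\alpha_y(S_s^R)\in\mathcal A(O^y_{5R})$.

Assume (S1), and let $0\le s\le s_0R$. Then $S$ commutes with $\mathcal B(O_{2R})$ and implements $\alpha_s$ on $\mathcal B(O_{2R}^y)$. There is $c_1>0$ such that every word $\Lambda$ of length $l=\lfloor c_1\log(R/r)\rfloor$ in the $\Lambda_j$ satisfies $\Lambda^{-1}O_r\subset O_{2R}$. Since $\Lambda$ fixes the axis, $\alpha_\Lambda(S)$ implements $\gamma_{y+s}\gamma_y^{-1}$ on $\mathcal M_y$. Lemma 4.2 and (4.3) give
$$\|\omega_{y+s}-\omega_y\|\le2^{1-l}/c\le Cy^{-\kappa}$$
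for some $\kappa>0$. The permitted steps form a geometric progression, along which these bounds are summable.

Assume (S2), and let $0\le s\le s_1R^{-N}$. By (4.2) and Lemma 4.3(ii), each $\alpha_{te_0}(S)$ with $|t|\le R/40$ implements $\gamma_{y+s}\gamma_y^{-1}$. Lemma 4.2 gives $\|\omega_{y+s}-\omega_y\|\le Ce^{-\kappa R}$. Only $O(y^N)$ steps are needed per unit length, so the bounds are again summable. $\square$

## 5 Locality, Spin and Statistics

By a *normal field system* we mean an ordinary Bose–Fermi theory with a compact gauge group. It consists of

- a net $\mathcal R(O)$ of von Neumann algebras on a Hilbert space $\hat{\mathcal H}$;
- a covariant positive energy representation $\hat U$ of $\widetilde{\mathcal P}$, with a unique vacuum $\hat\Omega$ which is cyclic and separating for each $\mathcal R(O)$;
- a compact group $G$ of unitaries which fix $\hat\Omega$, commute with $\hat U$ and normalize each $\mathcal R(O)$;
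- a central element $\Gamma\in G$ with $\Gamma^2=1$.

At spacelike separation, two operators which are odd under $\Gamma$ anticommute, and an even operator commutes with all operators.

For the statement about spin we need fields. We say that *the net has Wightman fields* if there is a family of fields $\Phi$ on Minkowski spacetime with the following properties.

- Each $\Phi$ transforms under an irreducible representation $D^{(k,l)}$ of ${\rm SL}(2,\mathbb C)$. The family obeys the Wightman axioms with the exception of local commutativity, on the dense domain $\mathcal D$ which it generates from $\Omega$.
- If ${\rm supp}\,f\subset O$, then $\Phi(f)$ has a closed extension $T$ affiliated with $\mathcal F(O)$, such that $T^*$ extends $\Phi(f)^*|_{\mathcal D}$.
- For $\Psi\in\mathcal D$ and Schwartz functions $f$, the vectors $\Phi(f)U(y)\Psi$ and $\Phi(f)^*U(y)\Psi$ are bounded in $y$.

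The last condition replaces the cluster axiom. It holds, for instance, under polynomial energy bounds. Fields of real irreducible type are included by complexification.

**Theorem 5.1.** *Let $\{\mathcal F_{\mathbf M}\}$ be a generally covariant net which satisfies (S1) or (S2).*

*(I) There are a normal field system and a unitary representation of $G$ on a Hilbert space $\mathcal K$, whose invariant vectors are the multiples of one unit vector $\zeta_0$. There is a unitary $W$ from $\mathcal H$ onto the $G$-invariant subspace of $\hat{\mathcal H}\otimes\mathcal K$, with*
$$W\Omega=\hat\Omega\otimes\zeta_0,\qquad WU(p)=(\hat U(p)\otimes1)W .$$
*For each double cone $O$ and each $F\in\mathcal F(O)$, there is a unique $G$-invariant operator*
$$\iota(F)\in\mathcal R(O)\,\overline\otimes\,B(\mathcal K)\quad\text{with}\quad WF=\iota(F)W .$$
*The map $\iota$ is a normal, injective homomorphism on each $\mathcal F(O)$. The observable algebra $W^*(\mathcal R(O)^G\otimes1)W$ contains all $S(h)$ with ${\rm supp}\,h\subset O$, and it commutes with $\mathcal F(O_1)$ for all $O_1\perp O$.*

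*(II) If the net has Wightman fields, then*
$$(\Gamma\otimes1)\,\iota(F)\,(\Gamma\otimes1)=\iota(\alpha_{-1}(F))\qquad(F\in\mathfrak F),$$
*where $-1\in{\rm SL}(2,\mathbb C)$ is the rotation by $2\pi$. Thus fields of integer spin have only bosonic components, and fields of half-integer spin have only fermionic components.*

*(III) Let $p_1,p_2$ be causally separated points of any $\mathbf M\in\mathcal G$. There are neighbourhoods $N_j$ of $p_j$, double cones $O_1\perp O_2$, and a normal injective homomorphism on $\mathcal F_{\mathbf M}(N_1)\vee\mathcal F_{\mathbf M}(N_2)$ which maps $\mathcal F_{\mathbf M}(N_j)$ into $\mathcal R(O_j)\,\overline\otimes\,B(\mathcal K)$. In the situation of (II), it carries the automorphism induced by $-1\in{\rm SL}(2,\mathbb C)$ into conjugation by $\Gamma\otimes1$.*

*Proof.* **Step 1: Einstein causality in the vacuum sector.** Let $E\in\mathcal A'$ be the projection onto $\mathcal H_0=\overline{\mathcal A\Omega}$. By Lemma 4.3(i), $P_\Omega\in\mathcal A$, so $\mathcal A$ is irreducible on $\mathcal H_0$. On $\mathcal H_0$ define
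$$\mathfrak A(O)=E\mathcal B(O)E,\qquad\text{so that}\qquad \mathfrak A(O)'=\mathcal A(O')E .$$

The vector $\Omega$ is cyclic for $\mathfrak A(O)$, which contains $E\mathcal F(O)E$. It is also cyclic for $\mathcal A(O')E$. Indeed, any finite product of scattering operators and their adjoints can be translated as a whole into the causal complement of $O$, and the Reeh–Schlieder argument then applies. So $\Omega$ is separating for $\mathfrak A(O)$.

For $X\in\mathfrak A(O)$, the weak limit points of $\alpha_y(X)$ as $|y|\to\infty$ commute with $\mathcal AE$. Hence
$$\alpha_y(X)\to\omega(X)1\quad\text{weakly.} \tag{5.1}$$

Take a standard pair $O_r,O_r^d$, and choose $r'>r$ with $2r'<d$. Let $X\in\mathfrak A(O_{r'})$ and $Y,Z\in\mathfrak A(O_{r'}^d)$. We claim that
$$\|[X,\alpha_y(Y)]\,\alpha_y(Z)\Omega\|\to0\qquad(y\to\infty). \tag{5.2}$$
Given $\delta>0$, choose $A\in\mathcal A(O)E$, for some large $O$, such that $D=X-A$ satisfies $\|D\Omega\|<\delta$. For large $y$, $A$ commutes with $\alpha_y(Y)$. By (5.1),
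$$\|D\alpha_y(Z)\Omega\|^2=\langle Z\Omega,\alpha_{-y}(D^*D)Z\Omega\rangle\to\|D\Omega\|^2\|Z\Omega\|^2,$$
and the same holds with $YZ$ in place of $Z$. So the upper limit in (5.2) is at most $2\delta\|Y\|\|Z\|$. This proves the claim.

Put $\mathcal N=\mathfrak A(O_{r'})\vee\mathfrak A(O_{r'}^d)$, and apply Prop. 4.4 with radius $r'$. By (5.2) and induction on the length, a word in the two algebras may be reordered in the limit state. Its value in $\omega_\infty$ is $\omega(X)\omega(Y)$, where $X$ and $Y$ are the ordered products of the letters from the first and second algebra. Since $\omega_\infty$ is normal, its GNS representation is a normal homomorphism
$$\pi_\infty:\mathcal N\to B(\mathcal H_0\otimes\mathcal H_0),\qquad X\mapsto X\otimes1,\quad Y\mapsto1\otimes Y .$$
Its kernel is $(1-z)\mathcal N$ for a central projection $z\ne0$.

Let $Q$ be a projection in $\mathfrak A(O_r)\vee\mathfrak A(O_r^d)$ with $\pi_\infty(Q)=0$. For small $t$,
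$$\pi_\infty(\alpha_{te_0}(Q))=(\alpha_{te_0}\otimes\alpha_{te_0})(\pi_\infty(Q))=0 ,$$
so $zU(te_0)Q=0$. By positivity of the energy, this holds for all $t$. Averaging over $t$ gives $zP_\Omega Q=0$. As $\Omega$ is separating, $z\Omega\ne0$, and hence $Q=0$.

Thus $\pi_\infty$ is injective on $\mathfrak A(O_r)\vee\mathfrak A(O_r^d)$. In particular, the two algebras commute. So $\mathfrak A$ is a local net; touching double cones are covered by continuity under translations. It is Haag dual, because $\mathfrak A(O)'=\mathcal A(O')E$ is generated by subalgebras of the $\mathfrak A(O_1)$ with $O_1\perp O$.

**Step 2: $\mathcal H$ carries localizable charges.** The set $\mathcal B(O)\mathcal H_0$ contains $\mathcal F(O)\Omega$ and is therefore total in $\mathcal H$. So $A\mapsto AE$ is injective on $\mathcal A(O')$. Denote its inverse by $\pi_O:\mathfrak A(O)'\to\mathcal A(O')$. If $O\subset\tilde O$, then $\pi_O$ extends $\pi_{\tilde O}$.

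For $A\in\mathfrak A(O_1)$ put $\pi(A)=\pi_O(A)$ with any $O\perp O_1$. Two such double cones $O$ are joined by a chain of overlapping ones, so the choice does not matter. We obtain a covariant, locally normal representation $\pi$ of $\mathfrak A$ on $\mathcal H$. It satisfies $\pi(AE)=A$ for $A\in\mathcal A(O_1)$, and
$$\pi(\mathfrak A)''=\mathcal A,\qquad \pi(\mathfrak A(O'))'=\mathcal B(O).$$

Let $P\in\mathcal A'$ be a nonzero projection. On each causal complement, the corresponding subrepresentation is normal with respect to the vacuum representation. By B.1, there is for each $O$ an operator
$$V\in\mathcal B(O),\qquad V^*V=E,\qquad VV^*=P. \tag{5.3}$$
So $\rho=V^*\pi(\cdot)V$ is a transportable endomorphism localized in $O$.

**Step 3: The statistics is finite.** Keep $P,V,\rho$ as above, with $O=O_r$. For $a\in\mathbb R^4$ put $V_a=\alpha_a(V)$ and $u_a=V^*V_a$. We write $V_y$ and $u_y$ when $a=ye_3$. Since $U(a)\in\mathcal A$ commutes with $E$ and $P$, the operator $u_a$ is a local unitary on $\mathcal H_0$. The endomorphism $u_a^*\rho(\cdot)u_a$ is localized in $O+a$. For $O+a\perp O$, the statistics operator is $\varepsilon=u_a\rho(u_a^*)$; see B.2.

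Consider the functions
$$\Xi_y(a)=\langle u_y\Omega,U(a)u_y\Omega\rangle=\omega\big(V_y^*\,VV_a^*\,\alpha_y(V_a)\big).$$
They are Fourier transforms of probability measures on the closed forward cone. By Prop. 4.4, applied with a sufficiently large radius, they converge uniformly on bounded sets as $y\to\infty$. The limit $\Xi$ is therefore again the Fourier transform of such a measure. In particular, it cannot vanish on an open set.

For local $A,B\in\mathfrak A$ define
$$\phi_{A,B}(X)=\lim_y\ \alpha_y(A^*)\,u_y^*Xu_y\,\alpha_y(B),$$
where the weak limit is taken along a fixed ultrafilter tending to infinity. For local $X$ and large $y$ we have $u_y^*\rho(X)u_y=X$. Hence $\phi_{A,B}(\rho(X)Y\rho(Z))=X\phi_{A,B}(Y)Z$. Together with Haag duality, this shows that $\phi_{A,B}$ maps local observables to local observables. By (5.1), $\phi_{A,A}/\omega(A^*A)$ is a left inverse of $\rho$ whenever $A\ne0$.

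Let $O+a\perp O$. Then $u_a^*=\rho(u_a^*)\varepsilon$, and for large $y$,
$$\Xi_y(a)=\omega\big(u_y^*u_a^*u_y\,\alpha_y(u_a)\big)=\omega\big(u_a^*\,u_y^*\varepsilon u_y\,\alpha_y(u_a)\big).$$
Thus $\Xi(a)=\omega(u_a^*\,\phi_{1,u_a}(\varepsilon))$. If every left inverse annihilated $\varepsilon$, polarization would give $\phi_{1,u_a}(\varepsilon)=0$, and $\Xi$ would vanish on an open set. So there is a left inverse $\phi$ with $\lambda=\phi(\varepsilon)\ne0$.

The following argument is standard [DHR]. The operator $\lambda$ is self-adjoint and commutes with $\rho(\mathfrak A)$. For a projection $Q\in\rho(\mathfrak A)'$, the operator $\phi(Q)$ is a scalar. Since $Q\varepsilon=\varepsilon\rho(Q)$, the Schwarz inequality gives
$$\phi(Q)\ge\phi(Q\varepsilon)\phi(\varepsilon Q)=\lambda Q\lambda .$$
Choose a nonzero spectral projection of $\lambda$ on which $\lambda\ge\delta$ or $\lambda\le-\delta$, with $\delta>0$. Each nonzero $Q$ below it has $\phi(Q)\ge\delta^2$. So there is a minimal $Q$ below it.

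Write $Q=vv^*$ with a local isometry $v$. The irreducible endomorphism $v^*\rho(\cdot)v$ has the left inverse $\phi(v\cdot v^*)/\phi(Q)$. Its value on the statistics operator is $v^*\lambda v/\phi(Q)\ne0$. So this subobject has finite statistics.

As $P$ was arbitrary, $\pi$ is a direct sum of irreducible representations with finite statistics. They are Poincaré covariant, by Lemma 4.3(i).

**Step 4: Proof of (I).** Let $\mathcal R$ be the normal field system of B.3, and identify $\mathfrak A(O)$ with $\mathcal R(O)^G$. Write $1=\sum_jP_j$ with minimal projections $P_j\in\mathcal A'$ and $P_0=E$. Fix $O$, and choose $V_j$ as in (5.3), with $V_0=E$.

The corresponding endomorphism $\rho_j$ is induced by a multiplet $\psi_{j\mu}\in\mathcal R(O)$, with $\psi_0=1$. Let $\mathcal K$ have an orthonormal basis $\zeta_{j\mu}$ which transforms under $G$ like the $\psi_{j\mu}$. The operators
$$\hat V_j=\sum_\mu\psi_{j\mu}^*\otimes|\zeta_{j\mu}\rangle\langle\zeta_0|$$
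are $G$-invariant partial isometries. Their common initial space is $\hat{\mathcal H}\otimes\zeta_0$. Their final spaces are orthogonal and add up to $\hat{\mathcal H}\otimes\mathcal K$. Hence
$$W\Psi=\sum_j\hat V_j\,(V_j^*\Psi\otimes\zeta_0)$$
is a unitary onto the $G$-invariant vectors. It satisfies $W\pi(A)=(A\otimes1)W$.

The elements of $\mathcal B(O)$ are exactly the bounded matrices $\sum V_iA_{ij}V_j^*$ with $A_{ij}\in\mathfrak A(O)$. The invariant elements of $\mathcal R(O)\overline\otimes B(\mathcal K)$ are exactly the bounded matrices $\sum\hat V_i(A_{ij}\otimes1)\hat V_j^*$. Matching the entries defines an isomorphism $\iota$ between these algebras, with $WB=\iota(B)W$. In particular, restriction to $W\mathcal H$ is injective on the second algebra. This gives uniqueness.

For another double cone, $V_j$ is replaced by $V_jT_j$ with a local unitary $T_j\in\mathfrak A$, and $\psi_{j\mu}$ is replaced by $T_j^*\psi_{j\mu}$. Then $\hat V_j$ becomes $\hat V_j(T_j\otimes1)$, and $W$ is unchanged. So the construction works for all $O$ at once, and it applies to $\mathcal F(O)\subset\mathcal B(O)$.

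On each $P_j\mathcal H$, the representations $U$ and $W^*(\hat U\otimes1)W$ implement the same automorphisms of an irreducible algebra. Since $\widetilde{\mathcal P}$ has no nontrivial characters, they coincide. Uniqueness of the vacuum then shows that $\zeta_0$ spans the invariant vectors of $\mathcal K$. The statements about observables follow from Step 2.

**Step 5: Proof of (II).** Let $T$ be an extension of $\Phi(f)$ as in the definition, with ${\rm supp}\,f\subset O$. Let $\hat T=\iota(T)$ be the corresponding closed operator affiliated with $\mathcal R(O)\overline\otimes B(\mathcal K)$.

We first show that the components of $\hat T$ can be applied to the vacuum. Let $Y$ be an even local element of $\mathcal R$, or an odd one multiplied by $\Gamma$. Its distant translates commute with $\mathcal R(O)$. For $\Psi\in\mathcal D$ and large $y$, the vector $\Psi_y=(\hat U(y)Y\otimes1)W\Psi$ therefore lies in the domain of $\hat T$, and
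$$\hat T\Psi_y=(\hat U(y)Y\hat U(-y)\otimes1)\,W\,\Phi(f)U(y)\Psi .$$
By the Banach–Steinhaus theorem, the norm of this vector is bounded by a Schwartz seminorm of $f$, uniformly in $y$. Moreover $\Psi_y$ converges weakly to a vector $\hat\Omega\otimes\zeta$.

The graph of $\hat T$ is weakly closed. So $\hat\Omega\otimes\zeta$ lies in its domain, and $\hat T(\hat\Omega\otimes\zeta)$ is the weak limit of $\hat T\Psi_y$. It is independent of the choice of $T$, and is linear and tempered in $f$. The analogous statements hold for $\hat T^*$.

Let $\mathcal K_0$ be the span of the vectors $\zeta$ so obtained. If $\zeta'\perp\mathcal K_0$, then $\hat{\mathcal H}\otimes\zeta'$ is orthogonal to $W\mathcal H$, and hence to all vectors $WV_j\Omega=\sum_\mu\psi_{j\mu}^*\hat\Omega\otimes\zeta_{j\mu}$. For fixed $j$ the vectors $\psi_{j\mu}^*\hat\Omega$ are linearly independent, so $\zeta'=0$. Thus $\mathcal K_0$ is dense.

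For $\zeta,\zeta'\in\mathcal K_0$ put
$$u(f)=(1\otimes\langle\zeta'|)\,\hat T(\hat\Omega\otimes\zeta),\qquad v(f)=(1\otimes\langle\zeta|)\,\hat T^*(\hat\Omega\otimes\zeta').$$
These distributions transform under $\hat U$ like $\Phi(f)\Omega$ and $\Phi(f)^*\Omega$. For $Y\in\mathcal R(O)'$ one has $\langle Y\hat\Omega,u(f)\rangle=\langle v(f),Y^*\hat\Omega\rangle$. By Tomita's theory, there are $X_n\in\mathcal R(O)$ with $X_n\hat\Omega\to u(f)$ and $X_n^*\hat\Omega\to v(f)$.

Let $u_\pm,v_\pm$ be the components on which $\Gamma=\pm1$. The commutation relations of $\mathcal R$ give
$$\langle u_\pm(f),u_\pm(f')\rangle=\pm\langle v_\pm(f'),v_\pm(f)\rangle$$
for spacelike separated supports. By B.4, the components with the wrong sign vanish. So $u(f)$ and $v(f)$ are fixed by the involution $Z=\Gamma\hat U(-1)$.

Write $Z$ also for $Z\otimes1$. Since $Z$ normalizes $\mathcal R(O)'$, it follows that $\hat T$ and $\hat T^*$ commute with $Z$ on the dense, $Z$-invariant space $\mathcal D_1=\mathcal R(O)'\hat\Omega\otimes\mathcal K_0$. Suppose $\Psi\in\mathcal D$ satisfies $ZW\Psi=W\Psi$. For $\Psi_1\in\mathcal D_1$ we then get
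$$\langle\Psi_1,ZW\Phi(f)\Psi\rangle=\langle\hat T^*Z\Psi_1,W\Psi\rangle=\langle\hat T^*\Psi_1,W\Psi\rangle=\langle\Psi_1,W\Phi(f)\Psi\rangle .$$
So $Z$ fixes $W\Phi(f)\Psi$, and in the same way it fixes $W\Phi(f)^*\Psi$. Starting from $\Omega$, induction gives $ZW=W$. The uniqueness statement in (I) now implies $Z\iota(F)Z=\iota(F)$, which is (II).

**Step 6: Proof of (III).** We use the deformation argument of [FNW] and [V, Lemma 2.1]. Choose a smooth spacelike Cauchy surface through $p_1$ and $p_2$ [BS], and a coordinate ball in it containing both points. In Gaussian coordinates the metric reads $dt^2-g_t$.

On $\mathbb R^4$, interpolate convexly between $g_t$ and the Euclidean metric. Keep $g_t$ for $|t|\le\delta$ over a slightly smaller ball containing both points, and make the metric flat for $|t|\ge2\delta$ and outside the original ball. The coordinate speed of light is bounded independently of $\delta$, so the resulting spacetime is globally hyperbolic.

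Small neighbourhoods $N_j$ of $p_j$ are causally determined by flat regions of diameter $O(\delta)$ near $t=-3\delta$. For small $\delta$, these regions lie in double cones $O_1\perp O_2$. By (a) and (b), we obtain a normal embedding of $\mathcal F_{\mathbf M}(N_1)\vee\mathcal F_{\mathbf M}(N_2)$ into $\mathcal F(O_1)\vee\mathcal F(O_2)$ which respects the two regions. By (b), it intertwines the automorphisms induced by the central element $-1$. Composing it with $\iota$ proves (III). $\square$

We record a special case in which no constant factors occur.

**Corollary 5.2.** *Under the assumptions of Thm. 5.1, suppose that $\Omega$ is cyclic for the gravitational scattering operators. Then $\mathcal F(O_1)$ and $\mathcal F(O_2)$ commute whenever $O_1\perp O_2$. On every $\mathbf M\in\mathcal G$, the algebras of sufficiently small neighbourhoods of two causally separated points commute.*

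*Proof.* Here $E=1$, so $\mathcal F(O)\subset\mathfrak A(O)$. Now apply Steps 1 and 6. $\square$

## 6 Examples

*1. The free scalar field.* In representations induced by quasifree Hadamard states, the Klein–Gordon field is a generally covariant net [V, Sec. 6]. The existence of $S(h)$ is due to Wald [Wa] and Dimock [Di]. Strohmaier [St] showed that, in the Fock space of a pure quasifree Hadamard state, the scattering operator applied to the vacuum depends smoothly on $h$ along smooth finite-parameter families of small perturbations.

Such smoothness implies the estimate in (S2) with $\theta=1$. Suppose it did not. Then there would be $h_j$ in the unit ball with $\lambda_j=\|h_j\|_{C^j}\le j^{-j}$ and
$${\rm dist}(S(h_j)\Omega,\mathbb C\Omega)>j^{2j}\lambda_j .$$
The tensors $k_j=j^{-j}h_j/\lambda_j$ tend to zero rapidly in every $C^n$ norm. They therefore lie on a smooth curve $k(u)$, $0\le u\le1$ [KM, 2.8]. Smoothness in the two parameters of $\mu k(u)$ bounds the distance by $C\mu=Cj^j\lambda_j$. This is a contradiction.

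So the massive field satisfies (S2). For the massless field, dilations are implemented by unitaries fixing $\Omega$. The amplitude $\omega(S(h(\cdot/R)))$ is then independent of $R$, and the same estimate gives (S1).

*2. Parafields.* Let $\mathcal R_{\mathbf M}$ be the net of $n\ge2$ identical scalar fields $\phi_\mu$, with gauge group $G={\rm O}(n)$. Let $\mathcal K$ be the exterior algebra of $\mathbb C^n$, with $\zeta_0=1$. Let $\mathcal C$ be the Clifford algebra generated by the operators $c_\mu=a_\mu+a_\mu^*$ on $\mathcal K$. Put
$$\mathcal F_{\mathbf M}(O)=(\mathcal R_{\mathbf M}(O)\otimes\mathcal C)^G .$$
On Minkowski spacetime, let these algebras act on the $G$-invariant vectors. The vector $\hat\Omega\otimes\zeta_0$ is cyclic and separating for $\mathcal R(O)\otimes\mathcal C$, and it spans the invariant vectors of zero energy. So (a)–(c) hold. The scattering operators are those of $\mathcal R$ tensored with $1$, so (S1) or (S2) holds as well.

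Green's field $\Phi=\sum_\mu\phi_\mu\otimes c_\mu$ is affiliated with this net. For spacelike separated supports,
$$[\Phi(f),\Phi(f')]=2\sum_{\mu\ne\nu}\phi_\mu(f)\phi_\nu(f')\otimes c_\mu c_\nu ,$$
while the anticommutator equals $2\sum_\mu\phi_\mu(f)\phi_\mu(f')\otimes1$. In general neither vanishes. The space $\mathcal K$ therefore cannot be omitted from Thm. 5.1.

## Appendix A

*Proof of Lemma 3.1.* (i) Let $u$ be a linear function with timelike gradient. Its level sets are Cauchy surfaces for all sufficiently small perturbations. Let $\sigma_j(u)$ be translates of a fixed monotone function, equal to $1$ for $u\le j\delta'$ and to $0$ for $u\ge(j+\frac12)\delta'$. By (R3),
$$\beta_{(1-\sigma_{j-1})h}=\beta_{(\sigma_{j+1}-\sigma_{j-1})h}\ \beta_{(\sigma_{j+1}-\sigma_j)h}^{-1}\ \beta_{(1-\sigma_j)h}.$$
Iteration expresses $\beta_h$ through perturbations supported in slabs of width $3\delta'$. Repeat this for four linearly independent functions $u$, and take $\delta'$ to be a small multiple of $\delta$.

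For the other two parts we use gauge transformations. For a compactly supported function $f$ with small $C^1$ norm, put $\psi_f(x)=g_{f(x)}x$. This is a compactly supported diffeomorphism which preserves $t$. Since $\xi$ is a Killing field,
$$\psi_f^*(\eta+h[w])=\eta+h[\psi_f^*w+df].$$
If $\psi_f$ moves points only within the region where $w=d\sigma(t)$, then $\psi_f^*w=w$. In that case (R2) gives $\beta[w+df]=\beta[w]$.

(ii) Choose $\chi_1\in C_0^\infty(\mathbb R^4)$, supported in $|\mathbf x|<r+4\epsilon$ and equal to $1$ on $\{|t|\le r+2\epsilon,\ |\mathbf x|\le r+3\epsilon\}$. Put
$$f^-=\chi_1(s-\sigma),\qquad f^+=-\chi_1\sigma,\qquad h^\pm=h[w+df^\pm].$$
Then $\beta_{h^\pm}=\beta[w]$. The perturbation $h^-$ vanishes near $J^+(\overline{O_r})$, and $h^+$ vanishes near $J^-(g_s\overline{O_r})$.

The map $\psi=\psi_{f^+}^{-1}\psi_{f^-}$ is an isometry from $\mathbf M_{h^-}$ onto $\mathbf M_{h^+}$. It is the identity outside a compact set, and it equals $g_s$ near $\overline{O_r}$. By continuity in $w$, the same is true of its lift to the spin structures. For $F\in\mathcal F(O_r)$ we therefore have
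$$\alpha_\psi\tau^+_{h^-}(F)=\tau^-_{h^+}(\alpha_{g_s}F),\qquad \alpha_\psi\tau^-_{h^-}=\tau^-_{h^+}.$$
Hence $\beta[w](F)=\alpha_{g_s}(F)$.

If $k$ is supported in $O_r$, then $\psi$ carries $\eta+h^-+k$ into $\eta+h^++g_{s*}k$. A Cauchy surface separates $h^-$ from the later $k$, and another one separates $g_{s*}k$ from the later $h^+$. By (R2) and (R3),
$$\beta[w]\beta_k=\beta_{h^-+k}=\beta_{h^++g_{s*}k}=\beta_{g_{s*}k}\,\beta[w].$$

(iii) Let $\sigma,\sigma'$ be the two profiles. Choose $\chi_2(\mathbf x)$ equal to $1$ for $|\mathbf x|\le r+8\epsilon$ and supported in $|\mathbf x|<r+9\epsilon$. The one-form $w''=w'+d(\chi_2(\sigma-\sigma'))$ is a gauge transform of $w'$. It agrees with $w$ for $|\mathbf x|\le r+8\epsilon$. So $k=h[w'']-h[w]$ is supported in $\{|t|\le\epsilon,\ |\mathbf x|\ge r+8\epsilon\}$.

Using a spatial cutoff, write $h[w]=h_0+b$, with $h_0$ supported in $|\mathbf x|\le r+3\epsilon$ and $b$ supported in $|\mathbf x|\ge r+2\epsilon$. A Cauchy surface of slope at most $3/4$ passes above ${\rm supp}\,h_0$ and below ${\rm supp}\,k$. By (R3),
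$$\beta[w']=\beta_{h_0+b+k}=\beta[w]\,\beta_b^{-1}\beta_{b+k}.$$
The supports of $b$ and $b+k$ are spacelike to $\overline{O_r}$. Now apply (i) to these two perturbations with a sufficiently small $\delta$.

All constructions in this proof commute with dilations, which gives the last assertion. $\square$

## Appendix B

We state here the results quoted in Sec. 5. In B.1–B.3, $\mathfrak A$ is a local, Haag dual, Poincaré covariant net on a separable Hilbert space $\mathcal H_0\ne\mathbb C$. It has positive energy and a unique vacuum, which is cyclic for each local algebra.

**B.1** (Borchers [Bo]). *If $\overline{O_1}\subset O_2$, every nonzero projection in $\mathfrak A(O_1)$ is the range projection of an isometry in $\mathfrak A(O_2)$.*

This has a familiar consequence. A nonzero normal representation of $\mathfrak A(O_1)'$ on a separable space becomes unitarily equivalent to the identity representation on $\mathfrak A(O_2)'$. Indeed, it is a countable direct sum of subrepresentations of the identity. After the region is enlarged, each summand is equivalent to the identity, and so is their sum, because the local algebras are properly infinite.

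The case $\mathcal H_0=\mathbb C$ does not arise in Sec. 5. There it would imply $\mathcal A=\mathbb C$ by Step 2, hence $U=1$ and $\mathcal H=\mathbb C$.

**B.2** ([DHR]). *Let $\rho$ be a transportable localized endomorphism, and let $u^*\rho(\cdot)u$ be localized spacelike to $\rho$. The statistics operator $\varepsilon=u\rho(u^*)$ does not depend on $u$. It commutes with $\rho^2(\mathfrak A)$ and satisfies $\varepsilon^2=1$. For $T\in\rho(\mathfrak A)'$ one has $\rho(T)=\varepsilon T\varepsilon$.*

A *left inverse* of $\rho$ is a unital completely positive map $\phi$ of the quasilocal algebra with $\phi(\rho(X)Y\rho(Z))=X\phi(Y)Z$. An irreducible $\rho$ has finite statistics if $\phi(\varepsilon)\ne0$ for some left inverse.

**B.3** (Doplicher and Roberts [DR, Secs. 3 and 6]). *There is a normal field system whose $G$-invariant subspace is $\mathcal H_0$, such that $\mathcal R(O)^G$ restricts isomorphically to $\mathfrak A(O)$. Let $\rho$ be irreducible, Poincaré covariant, of finite statistics and localized in $O$. Then the local fields $\psi$ with $\psi A=\rho(A)\psi$ for all $A\in\mathfrak A$ form a finite-dimensional subspace of $\mathcal R(O)$, on which $G$ acts irreducibly. This subspace has a basis satisfying $\psi_\mu^*\psi_\nu=\delta_{\mu\nu}$ and $\sum_\mu\psi_\mu\psi_\mu^*=1$.*

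**B.4** (Burgoyne, Lüders and Zumino). *Let $u$ and $v$ be vector-valued tempered distributions. Suppose that they transform under a positive energy representation of $\widetilde{\mathcal P}$ like $\Phi(f)\Omega$ and $\Phi(f)^*\Omega$, for a field of type $D^{(k,l)}$. If*
$$\langle u(f),u(f')\rangle=-(-1)^{k+l}\langle v(f'),v(f)\rangle$$
*for all spacelike separated supports, then $u=v=0$.*

This is Theorem 4-10 of [SW], whose proof uses only these two two-point functions.
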